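\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{mydef}{Definition}

\newenvironment{proof}{\noindent{\bf Proof:} \hspace*{1mm}}{
	\hspace*{\fill} $\Box$ \bigskip}

\begin{document}

\title{On a bound of Vlachos for the Erd\H{o}s--Szekeres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(n)$ be the least number of points in general position in the plane that forces a convex $n$-gon. In 2015, Vlachos showed that $f(n)\le(\frac{29}{32}+o(1))\binom{2n-5}{n-2}$. We give a short, self-contained proof, which repeats the cups-and-caps argument of Erd\H{o}s and Szekeres with the cup one point shorter. It yields $f(n)\le 3\binom{2n-7}{n-3}+2$ for every $n\ge4$, and hence
$$\limsup_{n\to\infty}\frac{f(n)}{\binom{2n-5}{n-2}}\le\frac34<\frac{29}{32}.$$
\end{abstract}

\section{Introduction}

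In 1935, Erd\H{o}s and Szekeres \cite{ES35} showed that a large enough planar set with no three points on a line contains the vertices of a convex $n$-gon. Write $f(n)$ for the least size that suffices. That paper and their later construction \cite{ES61} give
$$2^{n-2}+1\le f(n)\le\binom{2n-4}{n-2}+1,$$
and they conjectured that the left side is the true value. After small gains by Chung and Graham \cite{CG} and by Kleitman and Pachter \cite{KP}, T\'oth and Valtr \cite{TV98,TV05} lowered the right side to $\binom{2n-5}{n-2}+1$. In 2015, Vlachos \cite{V} proved that, for $n\ge6$,
\begin{equation}\label{vlachos}
f(n)\le\binom{2n-5}{n-2}-\binom{2n-8}{n-5}+\binom{2n-10}{n-7}+2,
\end{equation}
which is asymptotic to $\frac{29}{32}\binom{2n-5}{n-2}$. Norin and Yuditsky \cite{NY} reduced the constant to $\frac78$, as did Mojarrad and Vlachos \cite{MV}, who removed the third term of \eqref{vlachos}. Suk \cite{Suk} then proved $f(n)=2^{n+o(n)}$. His error term was improved by Holmsen, Mojarrad, Pach and Tardos \cite{HMPT}, and recently by Hu, Shao and Shen \cite{HSS}. For large $n$, these last three results are far stronger than anything proved here.

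The aim of this paper is a simple proof of the theorem of Vlachos, in both its explicit and its asymptotic form. We show that
$$f(n)\le3\binom{2n-7}{n-3}+2\qquad\text{for all } n\ge4,$$
which implies the bounds of \cite{V,NY,MV}. The classical argument says that no point both ends a cup and starts a cap that are each one point short of the forbidden size. We shorten the cup by one more point. Such points may now exist, but the set of all of them contains no long cup and no long cap, so it is small.

The closest earlier work is \cite{V,NY,MV}. From those papers we take the idea of examining a point where a long cup meets a long cap, and of completing an $(n-1)$-cup to an $n$-gon by a point above its chord. They study a point that also starts an $(n-1)$-cup. This leads to a case analysis with an exceptional configuration, which is handled in \cite{V,MV} by a recursion for an auxiliary extremal function, and in \cite{NY} by deleting a sparse set before counting two encodings by words. The new step here is to consider a cup made up entirely of meeting points. It leaves two short cases and no exception (Theorem \ref{junctions}). We also need none of the tools behind the exponential improvements, namely the positive fraction theorem and Dilworth's theorem in \cite{Suk,HMPT}, and the lattice path estimates in \cite{HSS}. Theorems \ref{cupscaps} and \ref{projective} are known, and we include their proofs for completeness.

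\section{Cups and Caps}

All point sets are finite and have no three points on a line. In Sections 2 and 3 their points also have distinct $x$-coordinates. We write $p<q$ when $p$ is to the left of $q$, and we list points from left to right.

\begin{mydef}
Points $p_1<\dots<p_k$ form a \textbf{$k$-cup} if the slopes of $p_1p_2,\dots,p_{k-1}p_k$ increase, and a \textbf{$k$-cap} if these slopes decrease. It \textbf{starts} at $p_1$ and \textbf{ends} at $p_k$. One or two points count as both a cup and a cap.
\end{mydef}

Deleting a point from a cap leaves a cap, and an $n$-cup is a convex $n$-gon. We use two more standard facts.

\begin{itemize}
\item[(A)] \emph{In a set with no $l$-cap, $l\ge3$, suppose that a cup $V$ ends at $q$ and an $(l-1)$-cap $qu\dots$ starts at $q$. Then $Vu$ is a cup.} Otherwise the point $v$ before $q$ in $V$ would give an $l$-cap $vqu\dots$.

\item[(B)] \emph{If an $(n-1)$-cup starts at $q$ and ends at $z$, and $quz$ is a cap, then the cup and $u$ form a convex $n$-gon.} The cup is its lower boundary and $quz$ is its upper boundary.
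\end{itemize}

For $k,l\ge2$ put $F(k,l)=\binom{k+l-4}{k-2}$. Then $F(2,l)=F(k,2)=1$, and Pascal's rule gives
\begin{equation}\label{pascal}
F(k,l)=F(k-1,l)+F(k,l-1)\qquad(k,l\ge3).
\end{equation}

\begin{theorem}[Erd\H{o}s and Szekeres \cite{ES35}]\label{cupscaps}
For $k,l\ge2$, a set with no $k$-cup and no $l$-cap has at most $F(k,l)$ points.
\end{theorem}

\begin{proof}
This is clear if $k=2$ or $l=2$. Otherwise we use induction on $k+l$. At most $F(k-1,l)$ points end no $(k-1)$-cup, and at most $F(k,l-1)$ points start no $(l-1)$-cap. Every point is of one of these two kinds, or else (A) would give a $k$-cup. Now apply \eqref{pascal}.
\end{proof}

\section{Junction Points}

\begin{mydef}
Let $n,l\ge4$, and let $S$ be a set with no convex $n$-gon and no $l$-cap. A point of $S$ is a \textbf{junction} if it ends an $(n-2)$-cup in $S$ and starts an $(l-1)$-cap in $S$.
\end{mydef}

\begin{theorem}\label{junctions}
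The set of junctions of $S$ contains no $(l-1)$-cap and no $(n-2)$-cup.
\end{theorem}

\begin{proof}
Let $q$ be a junction, and let $quu'\dots$ be any $(l-1)$-cap in $S$ that starts at $q$. We claim:
\begin{itemize}
\item[(i)] \emph{Every point of $S$ to the right of $u$, and every junction to the right of $q$, lies strictly below the line $qu$.}
\end{itemize}
Take an $(n-2)$-cup $V$ that ends at $q$. By (A), $Vu$ is a cup. Suppose that a point $y>q$ of $S$ lies on or above the line $qu$. If $y>u$, then $Vuy$ is an $n$-cup. If $y$ is a junction, then $Vy$ is an $(n-1)$-cup, which (A) extends to an $n$-cup. Both are impossible, so (i) holds.

In particular, $u$ is not a junction. Since $q$ and its cap were arbitrary, we get:
\begin{itemize}
\item[(ii)] \emph{No $(l-1)$-cap in $S$ begins with two junctions.}
\end{itemize}
This proves the first assertion.

Now suppose that $W$ is an $(n-2)$-cup of junctions, with first point $q$ and last two points $r<s$ (so $r=q$ if $n=4$). Take an $(l-1)$-cap $quu'\dots$ as above. By (ii), $u\ne s$. We find a point $z>u$ in $S$ such that $Wz$ is a cup.
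\begin{itemize}
\item If $u<s$, apply (A) to $W$ and an $(l-1)$-cap starting at the junction $s$.

\item If $s<u$, then $s$ is below the line $qu$ by (i). So $su$ has larger slope than $qu$, and $suu'\dots$ is a cap. Deleting $u$ leaves the $(l-2)$-cap $su'\dots$. By (ii), $rsu'\dots$ is not a cap. Hence $rsu'$ is a cup, and we take $z=u'$.
\end{itemize}
By (i), $quz$ is a cap. So, by (B), the $(n-1)$-cup $Wz$ and the point $u$ form a convex $n$-gon, a contradiction.
\end{proof}

\begin{theorem}\label{count}
For $n\ge4$ and $l\ge3$, a set $S$ with no convex $n$-gon and no $l$-cap has at most $F(n-1,l)+F(n-1,l-1)$ points.
\end{theorem}

\begin{proof}
We use induction on $l$. If $l=3$, then $S$ is a cup, so $|S|\le n-1=F(n-1,3)+F(n-1,2)$. For $l\ge4$, every point of $S$ is of one of three kinds.
\begin{itemize}
\item It starts no $(l-1)$-cap. By induction, there are at most $F(n-1,l-1)+F(n-1,l-2)$ such points.
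\item It ends no $(n-2)$-cup. By Theorem \ref{cupscaps}, there are at most $F(n-2,l)$ such points.
\item It is a junction. By Theorems \ref{junctions} and \ref{cupscaps}, there are at most $F(n-2,l-1)$ such points.
\end{itemize}
By \eqref{pascal}, these three bounds add up to $F(n-1,l)+F(n-1,l-1)$.
\end{proof}

\section{A Projective Map}

The following reduction lets us take $l=n-1$ at the cost of one point.

\begin{theorem}[T\'oth and Valtr \cite{TV98}]\label{projective}
Let $n\ge4$, and let $P$ be a nonempty set with no convex $n$-gon. Then some set $S$ of $|P|-1$ points, in general position and with distinct $x$-coordinates, has no convex $n$-gon and no $(n-1)$-cap.
\end{theorem}

\begin{proof}
Choose coordinates so that a vertex $o$ of the convex hull of $P$ is the origin and all other points of $P$ have $y>0$. Let $S$ be the image of $P\setminus\{o\}$ under $T(x,y)=(x/y,-1/y)$. The ratios $x/y$ are distinct, since no line through $o$ contains two other points of $P$.

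For an affine function $L(x,y)=ax+by+c$, put $L^*(x,y)=ax+cy-b$. Then $L^*(x,y)=y\,L(T(x,y))$, so $L^*(p)$ and $L(T(p))$ have the same sign for all $p\in P\setminus\{o\}$. Thus collinear points of $S$ would come from collinear points of $P$. Also, a set is in convex position exactly when, for each of its points, some affine function vanishes there and is positive at the others. So a convex $n$-gon in $S$ would come from one in $P$. For the points of a cap, these functions can be chosen with $b<0$, and then $L^*(o)>0$. So the preimage of an $(n-1)$-cap, together with the hull vertex $o$, would be a convex $n$-gon in $P$.
\end{proof}

\section{Conclusion}

\begin{theorem}\label{main}
For every $n\ge4$,
$$f(n)\le3\binom{2n-7}{n-3}+2=\binom{2n-5}{n-2}-\binom{2n-7}{n-2}+2.$$
\end{theorem}

\begin{proof}
If $P$ has no convex $n$-gon, then Theorem \ref{projective} and Theorem \ref{count} with $l=n-1$ give
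$$|P|-1\le\binom{2n-6}{n-3}+\binom{2n-7}{n-3}=3\binom{2n-7}{n-3}.$$
The second form of the bound follows by applying Pascal's rule twice to $\binom{2n-5}{n-2}$ and using $\binom{2n-7}{n-4}=\binom{2n-7}{n-3}$.
\end{proof}

For $n\ge6$ we have $\binom{2n-7}{n-2}=\binom{2n-7}{n-5}\ge\binom{2n-8}{n-5}$. So Theorem \ref{main} implies \eqref{vlachos}, even with its third term removed as in \cite{MV}.

\begin{theorem}
$$\limsup_{n\to\infty}\frac{f(n)}{\binom{2n-5}{n-2}}\le\frac34<\frac{29}{32}.$$
\end{theorem}

\begin{proof}
Divide the bound of Theorem \ref{main} by $\binom{2n-5}{n-2}$, and note that
$$3\binom{2n-7}{n-3}\Big/\binom{2n-5}{n-2}=\frac{3(n-2)}{2(2n-5)}\longrightarrow\frac34.$$
\end{proof}

\end{document}
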